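\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}

\title{The Fractional Moments of Random Determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the exponential growth rate of $\E|\det M|^s$ for every $0<s<2$, where $M$ is an $n\times n$ matrix with independent, identically distributed entries. Apart from a centering condition, the distribution of the entries is arbitrary: it may have infinite variance and it may depend on $n$. For tails of index $\alpha<2$, we evaluate the rate in terms of Gamma functions for all $0<s<\alpha$. This also gives the typical size of the determinant and its upper tail large deviations.
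\end{abstract}

\section{Introduction}

The oldest question about a random determinant is to find its moments. For independent entries with mean $0$ and variance $1$, the second moment is $n!$ \cite{Tur}. Nyquist, Rice, and Riordan \cite{NRR} found the fourth moment, and Beck, Lv, and Potechin \cite{BLP} found the sixth. These formulas now also cover entries with nonzero mean \cite{Beck,BLP2}. For Gaussian entries, every moment is a product of Gamma functions. Ben Arous, Bourgade, and McKenna \cite{BBM} showed that, for matrices with a well concentrated spectrum, the growth of $\E|\det M|$ can be read off from the limiting spectral measure.

A second group of results describes the law of the determinant. Its logarithm satisfies a central limit theorem \cite{Gir,NV}, for which four moments suffice \cite{BPZ}. Liu, Shao, Shi, and Xu \cite{LSSX} recently described what happens when the fourth moment barely fails to exist.

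A third group concerns entries with infinite variance. Here the limiting distributions of the singular values and eigenvalues are known \cite{BDG,BCC}. They do not give the moments of the determinant, which turn out to be dominated by exponentially rare matrices. For symmetric stable entries of index greater than $1$, the first absolute moment follows from Vitale's zonoid formula \cite{Vit}; see also \cite{MW}. We know of no earlier determination of the growth rate for the other positive orders.

In this paper, we give one formula for the growth rate of all moments of order $0<s<2$. It covers light-tailed, heavy-tailed, and sparse matrices. When the variance is infinite, no moment of order $s\ge2$ is finite.

\subsection{The Even Moments of Random Determinants}

We first recall what the known formulas say about growth.

\begin{definition}
Let $\Omega\ne\delta_0$ be a distribution on $\R$ and let $\xi\sim\Omega$. For $s>0$, we write $f_s(n)=\E|\det M|^s$, where $M$ is an $n\times n$ matrix of independent copies of $\xi$.
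\end{definition}

If $\Omega$ has mean $0$, variance $1$, and six moments, and $m_4=\E\xi^4$, then by \cite{NRR,BLP},
\[
f_4(n)\sim\frac{e^{m_4-3}}{2}\,n^2(n!)^2,\qquad f_6(n)\sim\frac{e^{3m_4-9}}{48}\,n^6(n!)^3 .
\]
Thus $f_k(n)^{1/n}\sim(n/e)^{k/2}$ for $k=2,4,6$, exactly as in the Gaussian case. For heavy tails, we will see that the logarithm of the rate is no longer linear in the order of the moment.

\subsection{Our Results}

Throughout, $0<s<2$ and $t=s/2$. Let $\cC$ be the set of compactly supported probability measures on $[0,\infty)$.

\begin{definition}\label{def:Lambda}
Let $\Pi\neq0$ be a measure on $(0,\infty)$ with $\int\min(w,w^t)\,\Pi(dw)<\infty$. For $\mu\in\cC$, let $Y_\mu=\sum_iw_ig_i$, where $(w_i)$ is a Poisson process of intensity $\Pi$ and the $g_i$ are independent samples from $\mu$. Set
\[
K(\nu,\mu)=\iiint\big((1+wgh)^t-1\big)\,\Pi(dw)\,\nu(dg)\,\mu(dh)
\]
and, with $\nu$ and $\mu$ ranging over $\cC\setminus\{\delta_0\}$,
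\[
\Lambda_s(\Pi)=\inf_{\nu}\sup_{\mu}\Big\{\log\E Y_\nu^t+\log\E Y_\mu^t-K(\nu,\mu)\Big\}.
\]
\end{definition}

We allow $\Omega=\Omega_n$ to depend on $n$. The next condition replaces the usual assumption of mean $0$.

\begin{definition}
Suppose $\E|\xi|^s<\infty$ for each $n$. Let $\psi(r)=\min(r^2,|r|^s)$ and define $b_n>0$ by $n\,\E\psi(\xi/b_n)=1$. The sequence $(\Omega_n)$ is \emph{balanced} if $\sqrt n\,\E[\xi/b_n;\,|\xi|\le b_n]\to0$.
\end{definition}

This holds if each $\Omega_n$ is symmetric, if $\PP(\xi\ne0)\to0$, or if $\Omega$ is fixed and has either mean $0$ or infinite variance (Lemma \ref{lem:balanced}).

\begin{theorem}\label{thm:main}
Let $0<s<2$ and let $(\Omega_n)$ be balanced. Let $\Pi_n$ be $n$ times the law of $\xi^2$, restricted to $(0,\infty)$. Then
\[
\frac1n\log f_s(n)=\Lambda_s(\Pi_n)+o(1).
\]
\end{theorem}

In particular, the error is uniform over all symmetric distributions with a finite moment of order $s$. For sparse matrices, $\Pi_n$ does not depend on $n$, and we obtain the following.

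\begin{corollary}
Let $d>0$ and let $\zeta\neq0$ be a random variable with $\E|\zeta|^s<\infty$. If each entry is a copy of $\zeta$ with probability $d/n$ and is $0$ otherwise, then $\frac1n\log f_s(n)\to\Lambda_s(d\cdot\mathrm{law}(\zeta^2))$.
\end{corollary}

For heavy tails, the optimization can be carried out exactly.

\begin{theorem}\label{thm:stable}
Let $\Omega$ be any fixed distribution such that $\PP(|\xi|>r)$ is regularly varying of index $-\alpha$, where $0<\alpha<2$. Choose $a_n$ so that $n\,\PP(|\xi|>a_n)\to1$. For all $0<s<\alpha$,
\[
\lim_{n\to\infty}\frac{f_s(n)^{1/n}}{a_n^{s}}=e^{\lambda_\alpha(s)}:=
\left(\frac{\Gamma(1-\frac s\alpha)}{\Gamma(1-\frac s2)}\right)^{2}
\left(\frac{2\,\Gamma(1-\frac\alpha2)\,\Gamma(1-\frac s2)}{e\,\alpha\,\Gamma(\frac{\alpha-s}2)}\right)^{s/\alpha}.
\]
\end{theorem}

\begin{theorem}\label{thm:ldp}
In the setting of Theorem \ref{thm:stable}, let $\mathcal L_n=\frac1n\log|\det M|-\log a_n$ and let $\gamma$ be Euler's constant. Then, in probability,
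\[
\mathcal L_n\to\ell_\alpha:=\Big(\frac2\alpha-1\Big)\gamma+\frac1\alpha\log\frac{\Gamma(1-\frac\alpha2)}{e\,\Gamma(1+\frac\alpha2)}.
\]
For every $x>\ell_\alpha$,
\[
\frac1n\log\PP(\mathcal L_n\ge x)\to-\sup_{0<s<\alpha}\big(sx-\lambda_\alpha(s)\big).
\]
\end{theorem}

\begin{remark}
For standard Cauchy entries, $a_n=2n/\pi$. With high probability $|\det M|=n!\,(4e^\gamma/\pi+o(1))^n$, and for $0<s<1$,
\[
f_s(n)=(n!)^s\left(\frac{\Gamma(\frac{1-s}2)^{2-s}\,\Gamma(1-\frac s2)^s}{\pi^{1+s/2}}+o(1)\right)^n.
\]
\end{remark}

\begin{remark}
The case $s=1$ gives an independent check. Let $\E e^{i\theta\xi}=e^{-|\theta|^\alpha}$ with $1<\alpha<2$, and put $b=1-1/\alpha$. The zonoid formula gives $f_1(n)=n!\,(2b\,\Gamma(b)^2/\pi)^n/\Gamma(1+nb)$. Since we may take $a_n^\alpha=\frac{2n}\pi\Gamma(\alpha)\sin\frac{\pi\alpha}2$, this agrees with Theorem \ref{thm:stable}.
\end{remark}

\begin{remark}
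Unlike the formulas for $f_4$ and $f_6$, our theorems determine $f_s(n)$ only up to a factor $e^{o(n)}$. We do not treat orders $s>2$, for which the concavity used below is not available.
\end{remark}

The expression in Definition \ref{def:Lambda} is a Bethe functional. Related functionals occur in nonrigorous replica calculations for random matchings \cite{MPS}. Our proof combines the adaptive interpolation method of Barbier and Macris \cite{BM} with the log-concavity of fractional powers of determinants found by Anari, Liu, Oveis Gharan, and Vinzant \cite{ALOV}.

\section{Preliminaries}

We use the identity
\begin{equation}\label{eq:power}
y^t=c_t\int_0^\infty(1-e^{-\theta y})\,\frac{d\theta}{\theta^{1+t}},\qquad c_t=\frac t{\Gamma(1-t)},\quad y\ge0.
\end{equation}
We have $\E e^{-\theta Y_\mu}=e^{-\varphi_\mu(\theta)}$, where $\varphi_\mu(\theta)=\iint(1-e^{-\theta wg})\,\Pi(dw)\mu(dg)$. Separating the points $w_i\le1$ from the others shows that $\E Y_\mu^t<\infty$.

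Let $\Pi^\eta$ be the image of $\Pi$ under $w\mapsto w/\eta^2$. Dilating both $\mu$ and $\nu$ by $\eta$ gives
\begin{equation}\label{eq:scale}
\Lambda_s(\Pi^\eta)=\Lambda_s(\Pi)+s\log(1/\eta).
\end{equation}
We will mostly work with a regularized version of $\Lambda_s$.

\begin{definition}
Let $\cP$ be the set of probability measures on $[0,1]$. We set
\[
V(\mu)=\log\E(1+Y_\mu)^t,\quad S(\nu)=\sup_{\mu\in\cP}\big(V(\mu)-K(\nu,\mu)\big),\quad
\Lambda^+(\Pi)=\inf_{\nu\in\cP}\big(V(\nu)+S(\nu)\big).
\]
For $\mu\in\cC$, let $\mu^*\in\cP$ be the law of $1/(1+Y_\mu)$ under the probability measure with density $e^{-V(\mu)}(1+Y_\mu)^t$.
\end{definition}

\begin{lemma}\label{lem:tangent}
For all $\mu,\mu'\in\cC$, we have $V(\mu')-K(\mu^*,\mu')\le V(\mu)-K(\mu^*,\mu)$. Consequently, for $\mu\in\cP$,
\begin{equation}\label{eq:dual}
V(\mu)=K(\mu^*,\mu)+S(\mu^*)=\min_{\nu\in\cP}\big(K(\nu,\mu)+S(\nu)\big),
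\end{equation}
and $V$ is concave on $\cP$.
\end{lemma}

\begin{proof}
By \eqref{eq:power},
\begin{align*}
c_t\int_0^\infty e^{-\theta-\varphi_\mu(\theta)}\varphi_{\mu'}(\theta)\frac{d\theta}{\theta^{1+t}}
&=\iint\E\big[(1+Y_\mu+wg)^t-(1+Y_\mu)^t\big]\,\Pi(dw)\mu'(dg)\\
&=e^{V(\mu)}K(\mu^*,\mu').
\end{align*}
Apply \eqref{eq:power} to $1+Y_{\mu'}$ and use $e^{-\varphi_{\mu'}}\ge e^{-\varphi_\mu}(1+\varphi_\mu-\varphi_{\mu'})$. This gives
\[
e^{V(\mu')}\le e^{V(\mu)}\big(1+K(\mu^*,\mu')-K(\mu^*,\mu)\big),
\]
and the first claim follows from $1+x\le e^x$. Together with the definition of $S$, it implies \eqref{eq:dual}, which writes $V$ as a minimum of affine functions.
\end{proof}

\begin{lemma}\label{lem:compare}
$\Lambda_s(\Pi)\le\Lambda^+(\Pi)\le2\log\big(1+e^{\Lambda_s(\Pi)/2}\big)$. In particular, if $\Lambda^+(\Pi)\ge1$ then $\Lambda^+(\Pi)-\Lambda_s(\Pi)=O(e^{-\Lambda^+(\Pi)/2})$.
\end{lemma}

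\begin{proof}
For $\nu\in\cC$, let $J(\nu)=V(\nu)+V(\nu^*)-K(\nu,\nu^*)$. Since $K$ is symmetric, Lemma \ref{lem:tangent} gives
\[
J(\nu)=V(\nu^*)+\sup_{\mu\in\cC}\big(V(\mu)-K(\nu^*,\mu)\big)\ge\max\big(\Lambda_s(\Pi),\Lambda^+(\Pi)\big).
\]
For $\nu\in\cP$ we also have $J(\nu)\le V(\nu)+S(\nu)$, which proves the first inequality.

For the second, take $\nu\ne\delta_0$ and put $p=\E Y_\nu^t$ and $q=\sup_{\mu\in\cC}e^{-K(\nu,\mu)}\E Y_\mu^t$. We may assume $q<\infty$. Dilating $\nu$ by $c$ replaces $(p,q)$ with $(c^tp,c^{-t}q)$, so we can arrange that $p=q$ without changing $pq$. As $(1+y)^t\le1+y^t$ and $K\ge0$,
\[
e^{\Lambda^+(\Pi)}\le e^{J(\nu)}\le(1+p)(1+q)=(1+\sqrt{pq})^2 .
\]
The infimum of $pq$ over $\nu$ is $e^{\Lambda_s(\Pi)}$.
\end{proof}

\begin{lemma}\label{lem:balanced}
Suppose $\E|\xi|^s<\infty$ for each $n$. Then $(\Omega_n)$ is balanced if each $\Omega_n$ is symmetric, if $\PP(\xi\ne0)\to0$, or if $\Omega$ is fixed with mean $0$ or infinite variance.
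\end{lemma}

\begin{proof}
The symmetric case is immediate. We have $\E[\xi^2;|\xi|\le b_n]\le b_n^2/n$, so by Cauchy--Schwarz, for any $r\ge0$,
\[
\sqrt n\,\E\big[|\xi|/b_n;|\xi|\le b_n\big]\le r\sqrt n/b_n+\PP(|\xi|>r)^{1/2}.
\]
Taking $r=0$ settles the second case. For fixed $\Omega$, we have $b_n\to\infty$. If the variance is infinite then $\sqrt n/b_n\to0$, and we take $r$ large. If the mean is $0$ then $\sqrt n/b_n$ is bounded and $\E[\xi;|\xi|\le b_n]\to0$.
\end{proof}

The key lemma is the following inequality of Alexandrov--Fenchel type. It is proved in Appendix \ref{app:AF}.

\begin{lemma}\label{lem:AF}
Let $A$ be $I$ plus a finite sum of independent random matrices, each of which is either of the form $uu^T$ or a sum of a Poisson number of independent copies of such a matrix. Let $v,v'$ be identically distributed vectors, independent of each other and of $A$. If all of these vectors have finite moments of order $s$, then
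\[
\big(\E\det(A+vv^T)^t\big)^2\ge\E\det(A)^t\cdot\E\det(A+vv^T+v'v'^T)^t .
\]
\end{lemma}

\section{Proof of Theorem \ref{thm:main}}

Most of the work goes into the following regularized statement.

\begin{proposition}\label{prop:reg}
Let $X$ be an $n\times n$ matrix of independent copies of a random variable $\chi=\chi_n$. Suppose that $n\,\E\psi(\chi)\le L$ for a constant $L$, and that $\beta=\E[\chi;|\chi|\le1]$ satisfies $n\beta^2\to0$. If $\Pi$ is $n$ times the law of $\chi^2$ on $(0,\infty)$, then
\[
\frac1n\log\E\det(I+X^TX)^t=\Lambda^+(\Pi)+o(1).
\]
\end{proposition}

The plan is to replace the rows of $X$, one at a time, by random diagonal matrices. The effect of a row and the effect of a diagonal matrix both depend only on the diagonal of the current inverse. Lemma \ref{lem:AF} shows that the empirical law of this diagonal is concentrated, so we can choose each replacement optimally. At the end, the determinant factors.

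Until the proposition is proved, error terms depend only on $s$, $L$, $n$, and $n\beta^2$. Let
\[
k(z)=\int\big((1+wz)^t-1\big)\Pi(dw).
\]
This function is increasing and concave, and $0\le k(z)\le Lz^t$ on $[0,1]$. Thus $0\le K\le L$ on $\cP\times\cP$, and Lemma \ref{lem:tangent} with $\mu=\delta_0$ gives $0\le V\le L$ on $\cP$.

\begin{definition}
For a symmetric matrix $A\succeq I$, let $\mu_A\in\cP$ be the empirical distribution of the diagonal entries of $A^{-1}$.
\end{definition}

\begin{lemma}\label{lem:row}
Let $A\succeq I$ be deterministic and let $x\in\R^n$ be distributed as a row of $X$. Then
\[
\E\det(A+xx^T)^t=\det(A)^t\big(e^{V(\mu_A)}+o(1)\big).
\]
\end{lemma}

\begin{proof}
With $R=A^{-1}$, we must estimate $\E(1+x^TRx)^t$. Let $N$ be the off-diagonal part of $R$, so that $\|N\|\le1$. We first show that $\E|x^TNx|^t=o(1)$.

Write $x=x'+x''$, where $x'$ contains the coordinates of absolute value greater than $1$. Then $\E|x_i'|^t\le L/n$, and $x''=\beta\mathbf 1+y$, where the $y_i$ are independent and centered with variance at most $L/n$. Subadditivity and concavity of $r\mapsto r^t$ give
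\begin{align*}
\E|x'^TNx'|^t&\le\frac{L^2}{n^2}\sum_{i\ne j}|N_{ij}|^t\le L^2n^{-t/2},\\
\E|x'^TNx''|^t&\le\frac Ln\sum_i\big(\E(Nx'')_i^2\big)^{t/2}\le L\,(L/n+n\beta^2)^{t/2}.
\end{align*}
Here we used that $(Nx'')_i$ is independent of $x_i$. Taking second moments of $y^TNy$ and $\mathbf 1^TNy$ gives
\[
\E|x''^TNx''|\le\sqrt2\,Ln^{-1/2}+2|\beta|\sqrt L+n\beta^2 .
\]
All three bounds tend to $0$. We may therefore replace $x^TRx$ by $\sum_jR_{jj}x_j^2$.

Let $q_j=\E(1-e^{-\theta R_{jj}x_j^2})$, so that $q_j\le(\theta+\theta^t)L/n$. The Laplace transform of $\sum_jR_{jj}x_j^2$ is $\prod_j(1-q_j)$, while that of $Y_{\mu_A}$ is $\prod_je^{-q_j}$. They differ by at most $\sum_jq_j^2\le L^2(\theta+\theta^t)^2/n$. Since $e^{-\theta}(\theta+\theta^t)^2\theta^{-1-t}$ is integrable, \eqref{eq:power} finishes the proof.
\end{proof}

\begin{definition}
For $\nu\in\cP$, a \emph{$\nu$-point} is the random vector $\chi\sqrt g\,e_j$, where $g\sim\nu$, $j$ is uniform in $[n]$, and $\chi,g,j$ are independent. A \emph{$\nu$-field} is the diagonal matrix $\sum_l v_lv_l^T$ formed from a $\mathrm{Poisson}(n)$ number of independent $\nu$-points.
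\end{definition}

\begin{lemma}\label{lem:field}
Let $A\succeq I$ be deterministic, let $v_1,v_2,\dots$ be independent $\nu$-points, and put $A_i=A+\sum_{l\le i}v_lv_l^T$ and $Q_i=(\det A_i/\det A)^t$. Then
\begin{equation}\label{eq:points}
0\le\Big(1+\frac{K(\nu,\mu_A)}n\Big)^i-\E Q_i\le\frac{L^2\,i(i-1)}{n^{2+t}}\Big(1+\frac Ln\Big)^i .
\end{equation}
If $D$ is a $\nu$-field, then $\E\det(A+D)^t=\det(A)^t\big(e^{K(\nu,\mu_A)}+O(n^{-t})\big)$.
\end{lemma}

\begin{proof}
Let $K_i=K(\nu,\mu_{A_i})$ and $u_i=\min(1,\|v_i\|^2)$. We claim that
\begin{equation}\label{eq:drift}
0\le K_{i-1}-K_i\le Ln^{-t}u_i .
\end{equation}
Write $R=A_{i-1}^{-1}$ and $v=v_i$, so that $A_i^{-1}=R-Rvv^TR/(1+v^TRv)$. The diagonal entries of this matrix are $(1-\delta_j)R_{jj}$, where $0\le\delta_j\le u_i$ because $(Rv)_j^2\le R_{jj}\,v^TRv$. Taking traces gives $\sum_j\delta_jR_{jj}\le u_i$. By concavity, $k((1-\delta)z)\ge(1-\delta)k(z)$. Hence
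\[
0\le K_{i-1}-K_i\le\frac Ln\sum_j\delta_jR_{jj}^t\le\frac{Lu_i^{1-t}}n\sum_j(\delta_jR_{jj})^t\le Ln^{-t}u_i,
\]
which is \eqref{eq:drift}.

The matrix determinant lemma gives $\E Q_{i+1}=\E[Q_i(1+K_i/n)]$ and $Q_i\le\prod_{l\le i}(1+\|v_l\|^2)^t$. Also, $\E(1+\|v_l\|^2)^t\le1+L/n$ and $\E[(1+\|v_l\|^2)^tu_l]\le2L/n$. Combining these with \eqref{eq:drift},
\[
0\le(1+K_0/n)\,\E Q_i-\E Q_{i+1}\le2L^2\,i\,n^{-2-t}(1+L/n)^i .
\]
Now \eqref{eq:points} follows by induction. Averaging it over $i\sim\mathrm{Poisson}(n)$ gives the last statement.
\end{proof}

\begin{lemma}\label{lem:conc}
Let $A$ be $I$ plus a finite sum of independent terms, each of which is a field or is $xx^T$ for a row $x$. Write $\langle F\rangle=\E[F\det(A)^t]/\E\det(A)^t$ and $\bar\mu=\langle\mu_A\rangle$. Then, uniformly over all such $A$,
\[
\Big\langle\sup_{\nu\in\cP}|K(\nu,\mu_A)-K(\nu,\bar\mu)|\Big\rangle=o(1),\qquad
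\big\langle|V(\mu_A)-V(\bar\mu)|\big\rangle=o(1).
\]
\end{lemma}

\begin{proof}
Fix $g\in[0,1]$ and let $K_g=K(\delta_g,\mu_A)$. Apply Lemma \ref{lem:AF} to two $\delta_g$-points, and use \eqref{eq:points} with $i=1$ and $i=2$. We obtain
\[
\big(1+\langle K_g\rangle/n\big)^2\ge\big\langle(1+K_g/n)^2\big\rangle-O(n^{-2-t}).
\]
The terms of order $1$ and $1/n$ cancel, leaving $\langle K_g^2\rangle-\langle K_g\rangle^2=O(n^{-t})$.

Since $k$ is subadditive, $|K_g-K_{g'}|\le L|g-g'|^t$. Passing to a fine finite net of $[0,1]$, we get $\langle\sup_g|K_g-\langle K_g\rangle|\rangle=o(1)$. This is the first claim, as $K$ is bilinear. The second follows from the first and \eqref{eq:dual}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reg}]
Let $x_1,\dots,x_n$ be the rows of $X$. Given $\nu_1,\dots,\nu_n\in\cP$, take independent $\nu_i$-fields $D_i$ and set
\[
Z_p=\E\det\Big(I+\sum_{i\le p}D_i+\sum_{i>p}x_ix_i^T\Big)^t .
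\]
We want $Z_0$. The diagonal entries of $\sum_{i\le n}D_i$ are independent copies of $Y_{\bar\nu}$, where $\bar\nu=\frac1n\sum_i\nu_i$. Thus $Z_n=e^{nV(\bar\nu)}$.

Let $A_p=I+\sum_{i<p}D_i+\sum_{i>p}x_ix_i^T$, and define $\langle\cdot\rangle_p$ and $\bar\mu_p$ from $A_p$ as in Lemma \ref{lem:conc}. Applying Lemmas \ref{lem:row} and \ref{lem:field} conditionally on $A_p$,
\begin{equation}\label{eq:step}
\log\frac{Z_{p-1}}{Z_p}=\log\big\langle e^{V(\mu_{A_p})}\big\rangle_p-\log\big\langle e^{K(\nu_p,\mu_{A_p})}\big\rangle_p+o(1).
\end{equation}

For the upper bound, take every $\nu_p$ equal to the same $\nu$. By the definition of $S$, \eqref{eq:step} is at most $S(\nu)+o(1)$. So $\frac1n\log Z_0\le V(\nu)+S(\nu)+o(1)$, uniformly in $\nu$.

For the lower bound, note that $\bar\mu_p$ depends only on $\nu_1,\dots,\nu_{p-1}$. We may therefore choose $\nu_p=(\bar\mu_p)^*$ successively. By Lemma \ref{lem:conc} and \eqref{eq:dual}, the right side of \eqref{eq:step} is then
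\[
V(\bar\mu_p)-K(\nu_p,\bar\mu_p)+o(1)=S(\nu_p)+o(1).
\]
Since $V$ is concave,
\[
\frac1n\log Z_0\ge\frac1n\sum_{p=1}^n\big(V(\nu_p)+S(\nu_p)\big)-o(1)\ge\Lambda^+(\Pi)-o(1).\qedhere
\]
\end{proof}

It remains to remove the regularization. By \eqref{eq:scale}, we may rescale the entries in Theorem \ref{thm:main} so that $b_n=1$. In the rest of this section, $c$ denotes a positive constant depending only on $s$.

\begin{lemma}\label{lem:dist}
Let $x$ be a row of $M$. For all large $n$ and all orthogonal projections $P$ of rank $m$, we have $\E\|Px\|^s\ge cm/n$.
\end{lemma}

\begin{proof}
Let $y=x-x'$, where $x'$ is an independent copy of $x$. The coordinates of $y$ are symmetric, so the Khintchine--Kahane inequality gives
\[
4\,\E\|Px\|^s\ge\E\|Py\|^s\ge c\,\E\Big(\sum_jP_{jj}y_j^2\Big)^t
\ge c\,\E\Big[\frac{\sum_jP_{jj}y_j^2}{\|y\|^{2-s}};\,y\ne0\Big]=\frac{cm}n\,\E\|y\|^s .
\]
We must show that $\E\|y\|^s\ge c$.

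First, $c\le n\,\E\psi(y_1)\le8$. The upper bound holds because $\psi(2r)\le4\psi(r)$. For the lower bound there are two cases. If $n\,\E[\psi(x_1);|x_1|>1]\ge\frac12$, we restrict to $|x_1|>1$ and $|x_1'|\le\frac12$. The latter event has probability at least $1-4/n$, and there $\psi(y_1)\ge\psi(x_1)/4$. Otherwise $n\,\E[x_1^2;|x_1|\le1]\ge\frac12$, and we restrict to $|x_1|,|x_1'|\le1$. There $\psi(y_1)\ge y_1^2/4$, and the integral of $y_1^2$ over this event is at least $(1-o(1))/n$ because $(\Omega_n)$ is balanced.

Now let $q(\theta)=\E(1-e^{-\theta y_1^2})$. For $\theta\le1$ we have $nq(\theta)\le8$, so $1-(1-q(\theta))^n\ge nq(\theta)/9$. Also, $\int_0^1(1-e^{-\theta w})\theta^{-1-t}d\theta\ge\frac12\min(w,w^t)$. By \eqref{eq:power}, $\E\|y\|^s\ge cn\,\E\psi(y_1)\ge c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $M_p$ consist of the first $p$ rows of $M$ and let $F_p=\E\det(M_pM_p^T)^t$, so that $F_0=1$ and $F_n=f_s(n)$. Adding a row multiplies the Gram determinant by the squared distance from that row to the span of the earlier rows. By Lemma \ref{lem:dist},
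\[
F_n\ge c^j\,j!\,n^{-j}F_{n-j}\qquad(0\le j\le n).
\]
In particular, $F_n\ge(c/e)^n$. Fix $0<\eta<1$. Expanding in principal minors and using subadditivity of $r\mapsto r^t$,
\[
F_n\le\E\det(\eta^2I+MM^T)^t\le\sum_j\binom nj\eta^{sj}F_{n-j}
\le F_n\sum_j\frac{(n^2\eta^s/c)^j}{j!^2}\le F_n\,e^{2n\eta^t/\sqrt c}.
\]
The matrix $X=M/\eta$ satisfies the hypotheses of Proposition \ref{prop:reg} with $L=\eta^{-2}$, since $\E[|\xi|;\eta<|\xi|\le1]\le1/(\eta n)$. Therefore
\[
\Lambda^+(\Pi_n^\eta)=\frac1n\log F_n+s\log(1/\eta)+O(\eta^t)+o(1).
\]
For large $n$ this is at least $s\log(1/\eta)-O(1)$. So for small $\eta$, Lemma \ref{lem:compare} and \eqref{eq:scale} give
\[
\Lambda^+(\Pi_n^\eta)=\Lambda_s(\Pi_n)+s\log(1/\eta)+O(\eta^t).
\]
Compare the last two displays, let $n\to\infty$, and then let $\eta\to0$.
\end{proof}

\section{Closed form for heavy tails}

We now prove Theorem \ref{thm:stable}. Put $\kappa=\alpha/2$, so that $t<\kappa<1$. We apply Theorem \ref{thm:main} to $\xi/a_n$, which is balanced by Lemma \ref{lem:balanced}. Accordingly, $\Pi_n$ is now $n$ times the law of $\xi^2/a_n^2$. Let $\Pi(dw)=\kappa w^{-1-\kappa}dw$. The theorem follows from the next two propositions.

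\begin{proposition}
$\Lambda_s(\Pi)=\lambda_\alpha(s)$.
\end{proposition}

\begin{proof}
Write $u_\mu=\int g^\kappa\mu(dg)$. Then $\varphi_\mu(\theta)=\Gamma(1-\kappa)u_\mu\theta^\kappa$, and \eqref{eq:power} gives
\[
\E Y_\mu^t=\big(\Gamma(1-\kappa)u_\mu\big)^{t/\kappa}\,\frac{\Gamma(1-t/\kappa)}{\Gamma(1-t)}.
\]
Scaling and integration by parts give $K(\nu,\mu)=tBu_\nu u_\mu$, where
\[
B=\int_0^\infty(1+w)^{t-1}w^{-\kappa}dw=\frac{\Gamma(1-\kappa)\Gamma(\kappa-t)}{\Gamma(1-t)}.
\]
With $q=u_\nu u_\mu$, the expression in Definition \ref{def:Lambda} becomes
\[
2\log\frac{\Gamma(1-t/\kappa)}{\Gamma(1-t)}+\frac t\kappa\log\big(\Gamma(1-\kappa)^2q\big)-tBq .
\]
For every $\nu\ne\delta_0$, $q$ ranges over $(0,\infty)$ as $\mu$ varies. The maximum is at $q=1/(\kappa B)$ and equals $\lambda_\alpha(s)$.
\end{proof}

\begin{proposition}
$\Lambda_s(\Pi_n)\to\Lambda_s(\Pi)$.
\end{proposition}

\begin{proof}
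Fix $\eta>0$ and $t<t'<\kappa$. By regular variation, $\Pi_n^\eta\to\Pi^\eta$ vaguely on $(0,\infty)$. By Karamata's theorem \cite{BGT},
\[
\sup_n\int\min(w,w^{t'})\,\Pi_n^\eta(dw)<\infty,\qquad
\lim_{\varepsilon\to0}\limsup_{n\to\infty}\int_0^\varepsilon w\,\Pi_n^\eta(dw)=0 .
\]
Hence the functions $k$ and $\varphi_{\delta_1}$ for $\Pi_n^\eta$ converge pointwise to those for $\Pi^\eta$. They are monotone with continuous limits, so the convergence is locally uniform. Moreover, $\varphi_{\delta_1}(\theta)=O(\theta+\theta^{t'})$ uniformly in $n$.

It follows that $K$ converges uniformly on $\cP\times\cP$. By \eqref{eq:power} and dominated convergence, $V$ converges uniformly on $\cP$. Thus
\[
\Lambda^+(\Pi_n^\eta)\to\Lambda^+(\Pi^\eta)\ge\lambda_\alpha(s)+s\log(1/\eta).
\]
Lemma \ref{lem:compare} and \eqref{eq:scale} now give $\limsup_n|\Lambda_s(\Pi_n)-\Lambda_s(\Pi)|=O(\eta^t)$. Let $\eta\to0$.
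\end{proof}

\section{Typical size and large deviations}

In this section we prove Theorem \ref{thm:ldp}. Let $X=M/a_n$, and allow constants to depend on $\Omega$. We use two known results.
\begin{enumerate}
\item For a fixed nonconstant distribution and any $r_1$, there is an $r_2$ such that the least singular value satisfies $\PP(\sigma_{\min}(M)\le n^{-r_2},\,\|M\|\le n^{r_1})\to0$ \cite[Lemma A.1]{BC}. With high probability all of our entries are at most $n^{3/\alpha}$ in absolute value. So for some constant $r_3>0$, the event $\mathcal E=\{\sigma_{\min}(X)\ge n^{-r_3}\}$ has probability $1-o(1)$.
\item If $P$ is an orthogonal projection of rank $m$ on $\R^n$, there is a set $J$ of $\lfloor m/4\rfloor$ coordinates such that $\|Py\|^2\ge\frac m{4n}\|y\|^2$ for all $y$ supported on $J$ \cite{SS}. When $1\le m<4$, a single coordinate with $P_{jj}\ge m/n$ has this property, so we can always take $|J|\ge m/7$.
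\end{enumerate}

\begin{lemma}\label{lem:neg}
There are constants $C,r>0$ such that, for large $n$, a row $x$ of $X$, and any orthogonal projection $P$ of rank $m\ge1$,
\[
\E\big[\|Px\|^{-2};\,\|Px\|\ge n^{-r_3}\big]\le C(n/m)^r .
\]
\end{lemma}

\begin{proof}
Let $W=\|Px\|\sqrt{4n/m}$ and condition on the coordinates outside $J$. If $z$ is the value of $x_J$ which minimizes $\|Px\|$, then $W\ge\|x_J-z\|$. Thus
\[
\PP(W\le\delta)\le\Big(\sup_{z\in\R}\PP(|\xi-z|\le\delta a_n)\Big)^{m/7}.
\]
Let $h_0$ be a large constant. For $h\ge h_0$ we have $\PP(|\xi-z|\le h)\le1-\PP(|\xi|>3h)$, as one sees by treating $|z|\le2h$ and $|z|>2h$ separately. This gives $\PP(W\le h_0/a_n)\le e^{-cm}$. Together with Potter's bounds \cite{BGT}, it also gives
\[
\PP(W\le\delta)\le\exp\big(-c\,\delta^{-\kappa}m/n\big)\qquad(h_0/a_n\le\delta\le1).
\]
Integrating, the expectation in the lemma is at most $C(n/m)^{1+2/\kappa}+n^{2r_3}e^{-cm}$, which is at most $C(n/m)^r$ for suitable $C$ and $r$.
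\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ldp}]
The function $\lambda_\alpha$ is analytic near $[0,\alpha)$, with $\lambda_\alpha(0)=0$ and $\lambda_\alpha'(0)=\ell_\alpha$. It is convex on $(0,\alpha)$, being a limit of convex functions, and it tends to $\infty$ as $s\to\alpha$. So $\lambda_\alpha'$ is an increasing bijection from $(0,\alpha)$ to $(\ell_\alpha,\infty)$.

Markov's inequality and Theorem \ref{thm:stable} give the upper bound on $\PP(\mathcal L_n\ge x)$. Under the measure with density $|\det M|^s/f_s(n)$, Markov's inequality at the orders $s\pm\varepsilon$ shows that $\mathcal L_n\to\lambda_\alpha'(s)$ in probability. Undoing the change of measure and letting $\lambda_\alpha'(s)$ decrease to $x$ gives the matching lower bound.

It remains to show that $\mathcal L_n\ge\ell_\alpha-o(1)$ in probability. Fix $\eta>0$ and let $U=\frac12\log\det(\eta^2I+X^TX)$. Replacing row $i$ by zero decreases $U$ by an amount between $0$ and $\Delta_i=\frac12\log(1+\|x_i\|^2/\eta^2)$. So when we expose the rows in order, the $i$th martingale difference of $U$ is at most $\Delta_i+\E\Delta_i$ in absolute value. By Karamata's theorem, $\E e^{\kappa\Delta_i}$ is bounded in $n$. Hence $\operatorname{Var}U\le C_\eta n$, and $\E e^{s(U-\E U)}\le e^{C_\eta s^2n}$ for $0<s\le\kappa/2$.

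Since $e^U\ge|\det X|$, Theorem \ref{thm:stable} gives $\liminf\E U/n\ge\lambda_\alpha(s)/s-C_\eta s$. Letting $s\to0$, we conclude that $U/n\ge\ell_\alpha-o(1)$ in probability.

Finally, write $X_{-T}$ for $X$ with the rows in $T$ deleted. On $\mathcal E$,
\[
Q:=\frac{e^{2U}}{(\det X)^2}=\sum_{T\subseteq[n]}\eta^{2|T|}\,\frac{\det(X_{-T}X_{-T}^T)}{\det(XX^T)} .
\]
Each ratio is a product of inverse squared distances, from a row to the span of earlier rows. On $\mathcal E$ these spans have codimensions $|T|,\dots,1$, and all of the distances are at least $n^{-r_3}$. By Lemma \ref{lem:neg},
\[
\E[Q;\mathcal E]\le\sum_j(C\eta^2)^j\Big(\frac{n^j}{j!}\Big)^{r+1}\le e^{\varepsilon n},\qquad\varepsilon=(r+1)(C\eta^2)^{1/(r+1)} .
\]
So $Q\le e^{2\varepsilon n}$ with high probability, and then $\mathcal L_n\ge U/n-\varepsilon$. Letting $\eta\to0$ completes the proof.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:AF}}\label{app:AF}

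We use the following special case of the theory of Lorentzian polynomials.

\begin{theorem}[Br\"and\'en and Huh {\cite[Theorem 2.25 and Corollary 2.11]{BH}}]\label{thm:BH}
Let $H$ be a homogeneous polynomial of degree $d+2$ in which every monomial of that degree has a positive coefficient. Suppose that every $d$-fold partial derivative of $H$ is a quadratic form with at most one positive eigenvalue. Then the same holds for every $d$-fold derivative of $H$ along vectors with nonnegative coordinates.
\end{theorem}

\begin{proof}[Proof of Lemma \ref{lem:AF}]
Suppose first that $A=I+\sum_{i=1}^dv_iv_i^T$ and that all of the random vectors take values in a finite set $\mathcal U$ containing $0$. Consider
\[
H(z)=\sum_{u_1,\dots,u_{d+2}\in\mathcal U}\det\Big(I+\sum_iu_iu_i^T\Big)^tz_{u_1}\cdots z_{u_{d+2}} .
\]
Up to a positive factor, a $d$-fold partial derivative of $H$ has matrix $\det(A_0+uu^T+u'u'^T)^t$, indexed by $u,u'\in\mathcal U$, for some $A_0\succeq I$. Put $\rho(u)=1+u^TA_0^{-1}u$ and $\hat u=\rho(u)^{-1/2}A_0^{-1/2}u$. Then $\|\hat u\|<1$ and
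\[
\det(A_0+uu^T+u'u'^T)^t=\det(A_0)^t\rho(u)^t\rho(u')^t\big(1-(\hat u\cdot\hat u')^2\big)^t .
\]
As $0<t<1$, we have $(1-y)^t=1-\sum_{j\ge1}\omega_jy^j$ with all $\omega_j\ge0$. By the Schur product theorem, the last factor is the all-ones matrix minus a positive semidefinite matrix. It therefore has at most one positive eigenvalue, and Theorem \ref{thm:BH} applies.

Differentiating $H$ along the laws of $v_1,\dots,v_d$ shows that the bilinear form
\[
G(z,z')=\sum_{u,u'\in\mathcal U}\E\det(A+uu^T+u'u'^T)^t\,z_uz'_{u'}
\]
has at most one positive eigenvalue. Let $z$ be the law of $v$ and let $z'=\delta_0$. The $2\times2$ Gram matrix of $z,z'$ under $G$ has positive trace and at most one positive eigenvalue. So $G(z,z')^2\ge G(z,z)G(z',z')$, which is the required inequality.

For general vectors, round each coordinate toward $0$ on finer and larger finite grids. Dominated convergence applies because $\det(I+\sum_iv_iv_i^T)^t\le\prod_i(1+\|v_i\|^2)^t$.

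Lastly, replace a sum of $\mathrm{Poisson}(r)$ terms by a sum of $N$ independent terms, each of which is kept with probability $r/N$ and is set to zero otherwise. The probability of keeping $i$ terms is at most $r^i/i!$ and tends to $e^{-r}r^i/i!$. The conditional expectations grow at most exponentially in $i$, so dominated convergence applies again as $N\to\infty$.
\end{proof}

\end{document}
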